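# Sign-Free Proofs against Competing Provers: An Oracle Separation between StoqMA and S₂P

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamoudi, Le Borgne and Teganahally Sridhara [HLS26] recently gave a classical oracle relative to which $\mathsf{StoqMA}\neq\mathsf{MA}$. We strengthen both sides of their theorem by showing that, relative to a classical oracle,
$$\mathsf{BQP}\cap\mathsf{StoqMA}\cap\mathsf{coStoqMA}\not\subseteq \mathsf{S_2P}.$$
The symmetric alternation class $\mathsf{S_2P}$ contains both $\mathsf{MA}$ and $\mathsf{P^{NP}}$. Its verifier hears from two competing all-powerful provers. Our separating problem asks for the majority value of exponentially many bits, each stored at the far end of a graph that classical algorithms cannot cross. Joining the entrances of these graphs turns the problem into ground-energy estimation for a stoquastic Hamiltonian. The main ingredient is an adversary argument that handles two witnesses at once.

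## 1 Introduction

A $\mathsf{StoqMA}$ verifier [BBT06] receives a quantum witness, runs a classical reversible circuit on it, and measures one qubit in the Hadamard basis. The class captures ground-energy estimation for Hamiltonians with no sign problem, and it lies between $\mathsf{MA}$ and $\mathsf{AM}$. The oracle of [HLS26] shows that a single classical witness cannot replace the quantum one.

A classical verifier can be given more help than that. In $\mathsf{S_2P}$ [RS98, Can96], one prover argues for acceptance and another argues for rejection. Relative to every oracle, this class contains $\mathsf{MA}$, $\mathsf{coMA}$ and $\mathsf{P^{NP}}$ [RS98]. We show that it does not contain $\mathsf{StoqMA}$.

**Theorem 1.1 (Oracle separation of StoqMA and S₂P).** *There is a classical oracle $\mathcal O$ such that*
$$\mathsf{BQP}^{\mathcal O}\cap\mathsf{StoqMA}^{\mathcal O}\cap\mathsf{coStoqMA}^{\mathcal O}\not\subseteq\mathsf{S_2P}^{\mathcal O}.$$

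This implies the main theorem of [HLS26] and extends it in three ways.

- The lower bound holds against $\mathsf{S_2P}$ in place of $\mathsf{MA}$.
- Both answers have stoquastic proofs.
- A quantum computer solves the problem with no proof at all.

The underlying query problem has a stoquastic verifier with an $O(n^5)$-qubit witness, whereas an $\mathsf{S_2P}$ protocol needs $2^{\Omega(\sqrt n)}$ witness bits or queries. The improvement is in the classes; we do not optimize the exponent.

There is little room to enlarge the right-hand side of the theorem. Cai [Cai07] proved $\mathsf{S_2P}\subseteq\mathsf{ZPP^{NP}}$, and $\mathsf{ZPP^{NP}}$ already contains $\mathsf{AM}\cap\mathsf{coAM}$ [AK02], hence also $\mathsf{StoqMA}\cap\mathsf{coStoqMA}$. We do not settle whether $\mathsf{StoqMA}$ alone escapes $\Sigma_2^{\mathsf P}$ relative to some oracle.

### 1.1 Relation to prior work

**Stoquastic separations.** The closest result is [HLS26]. Its proof fixes one witness and builds a NO instance around the vertices that the witness reveals. With two provers this step does not suffice, because the second prover can point out where the new instance differs from the old one.

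Our graphs are a variant of the decorated tunnels of Gilyén, Hastings and Vazirani [GHV21]. Those build on [Has21, CCD+03] and separate stoquastic adiabatic computation from $\mathsf{BPP}$. Lemma 4.1 is their exploration argument, adapted to our trees. Our verifier uses a Hadamard test, as in [HLS26].

**Quantum computation versus classical proofs.** Watrous [Wat00] separated $\mathsf{BQP}$ from $\mathsf{MA}$ relative to an oracle, and Raz and Tal [RT22] separated it from the polynomial hierarchy. The problem of [RT22] cannot serve here, since $\mathsf{StoqMA}$ lies inside that hierarchy.

**Symmetric alternation.** Cai's algorithm [Cai07] repeatedly samples the surviving witnesses of one prover and finds an opposing witness that defeats many of them. We use this halving idea in an adversary argument. The conditioning step in Lemma 5.3 is the presampling technique of [Unr07, CDGS18]. Controlling how the witnesses of different rounds interact (Lemmas 5.2 and 5.4) is the new part. For the position of $\mathsf{S_2P}$ among nearby classes, see [HV25].

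### 1.2 Proof overview

**The problem.** The input consists of $m=2^n$ graphs, called *tunnels*. Each has a public entrance and displays one bit at its exit. Almost all the bits are promised to be equal, and the task is to find their common value.

**StoqMA protocol.** On states that are uniform within each layer, a tunnel behaves like a path. We couple all the entrances and reward exits that display a $1$. The top eigenvalue of the resulting nonnegative matrix is noticeably larger when most bits are $1$ than when most are $0$.

**Few tunnels can be opened.** A classical algorithm reaches the exits of only about as many tunnels as its advice can pay for. Thus the two provers can exhibit a few bits, but the verifier cannot sample any further bits.

**Two witnesses.** We keep a list of *candidates*. Each is a witness for acceptance together with a guess of the $1$-bits on which it relies. In each round we plant a few $1$-bits and obtain a witness for rejection that defeats half of the surviving candidates. When no candidate survives, we set almost all remaining bits to $1$. This YES instance has a winning witness, which should correspond to a surviving candidate.

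The difficulty is that this witness may answer an early opponent by using bits planted in later rounds. It could then rely on more bits than a candidate is allowed to guess. We prevent this by giving each candidate a *watch list* that later rounds rarely touch. A recursion of logarithmic depth then bounds the number of guesses independently of the number of rounds.

## 2 Preliminaries

Logarithms are to base $2$, and $n$ is assumed sufficiently large throughout.

### 2.1 Complexity classes

**Definition 2.1 (StoqMA, [BBT06]).** A stoquastic verifier acts on a witness state and on ancillas in the states $|0\rangle$ and $|+\rangle$. It applies polynomially many $X$, CNOT, Toffoli and XOR-oracle gates, and accepts if a designated qubit is then measured to be $|+\rangle$.

A language is in $\mathsf{StoqMA}^{\mathcal O}$ if a uniform family of such verifiers accepts some witness with probability at least $a$ on YES inputs, and every witness with probability at most $a'$ on NO inputs. The thresholds must be efficiently computable, with $1/2\le a'<a\le 1$ and $a-a'\ge 1/\mathrm{poly}$.

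**Definition 2.2 (S₂P, [RS98, Can96]).** A language $\mathcal L$ is in $\mathsf{S_2P}^{\mathcal O}$ if there is a deterministic polynomial-time oracle machine $\mathcal V$, the *referee*, such that
$$x\in\mathcal L\Rightarrow\exists y\,\forall z\ \ \mathcal V^{\mathcal O}(x,y,z)=1,\qquad x\notin\mathcal L\Rightarrow\exists z\,\forall y\ \ \mathcal V^{\mathcal O}(x,y,z)=0 .$$
Here $y$ and $z$ range over strings of a fixed polynomial length.

In the query model, a *referee of cost $W$* takes $y,z\in\{0,1\}^W$ and makes at most $W$ queries, with unlimited computation. Oracles with multi-bit answers are encoded bit by bit, at polynomial overhead.

### 2.2 Graph-theoretic notions

Graphs may have parallel edges, which the adjacency matrix counts with multiplicity. We use the following standard bound.

**Lemma 2.3 (Norm of a forest).** *The adjacency matrix of a forest of maximum degree $D$ has norm at most $2\sqrt D$.*

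*Proof.* Orient each edge towards a root. The matrix is then $B+B^{\top}$, where $B$ has row sums at most $1$ and column sums at most $D$. Hence $\|B\|\le\sqrt D$. ∎

## 3 Problem definition and setup

Let $d$ be the least power of two with $d\ge n^{100}$, and set
$$m=2^n,\quad N=2^{40n},\quad w=n^5,\quad \alpha=\frac1{2n},\quad \ell=10n^3,\quad \Lambda=2\ell+2,\quad L=\Lambda+2 .$$

### 3.1 Tunnels

**Definition 3.1 (Self-similar trees).** For $j=1,\dots,n+1$, define random rooted trees $X_j$ and $T_j$ as follows.

The root of $X_j$ is a *skeleton vertex*. Every skeleton vertex has $2d-1$ children, whose types are independent. For each $i<j$, a child is the root of a fresh copy of $T_i$ with probability $\alpha$. With the remaining probability it is a skeleton vertex of $X_j$.

The tree $T_j$ is obtained from $X_j$ by turning the skeleton vertices at depth $\ell$ into leaves. We call these its *cut leaves*.

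By induction, $T_j$ has depth at most $j\ell$. In $X_{n+1}$, each child of a skeleton vertex is a skeleton vertex with probability $1/2$.

**Definition 3.2 (Tunnel).** Every vertex has ports $\pm1,\dots,\pm d$, and an edge that leaves through port $c$ arrives through port $-c$. A random tunnel is built in three steps.

1. Take layers $V_0,\dots,V_\Lambda$, each of $N$ *core* vertices. For every $j<\Lambda$ and $i\in[d]$, choose a uniformly random matching of size $N/2$ between the ports $+i$ of $V_j$ and the ports $-i$ of $V_{j+1}$.
2. Join each port left unmatched by these matchings to the root of a fresh copy of $T_k$, with $k$ uniform in $[n]$. Inside a tree, the $2d-1$ non-parent ports of an internal vertex lead to its children. All other ports are empty.
3. Name the *entrance* $V_0$ by the $w$-bit strings that begin with $w-40n$ zeros. Give all other vertices distinct, uniformly random names among the remaining $w$-bit strings.

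The layer $V_\Lambda$ is the *exit*. A tunnel is *balanced* if every core vertex has between $d/2-d^{2/3}$ and $d/2+d^{2/3}$ edges to each adjacent layer.

A tunnel has $2^{O(n^4\log n)}$ vertices, so there are enough names. The degrees towards adjacent layers are binomial. By Hoeffding's inequality and a union bound, $m$ independent tunnels are all balanced with probability $1-o(1)$.

### 3.2 The Sealed Majority problem

**Definition 3.3 (Sealed Majority).** An instance consists of balanced tunnels $\Gamma_1,\dots,\Gamma_m$ and a bit string $b\in\{0,1\}^m$, which we identify with its set of ones. There are two oracles.

- $\mathrm{nbr}(u,x,c)$ returns the name of the neighbor of $x$ through port $c$ in $\Gamma_u$, or $\bot$ if there is none.
- $\mathrm{val}(u,x)$ returns $b_u$ if $x$ names an exit vertex of $\Gamma_u$, and $\bot$ otherwise.

The promise is
$$\text{YES: }|b|\ge m-\sqrt m,\qquad\text{NO: }|b|\le\sqrt m .$$
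An algorithm *opens* tunnel $u$ if one of its queries $\mathrm{val}(u,x)$ returns a bit.

### 3.3 The stoquastic verifier

We work in the space spanned by the states $|u,x\rangle$ with $u\in[m]$ and $x\in\{0,1\}^w$. Let $A$ be the adjacency matrix of the disjoint union of the tunnels. Let $\Pi_0$ project onto the uniform superposition of all $mN$ entrance vertices. Let $\Pi_1$ project onto the span of the states $|u,x\rangle$ with $\mathrm{val}(u,x)=1$. The matrix
$$M=\frac{A}{2d}+\frac{\Pi_0+\Pi_1}{4}$$
is entrywise nonnegative, so $-M$ is a stoquastic Hamiltonian.

**Lemma 3.4 (Spectral separation).** *YES instances have $\lambda_{\max}(M)\ge\frac12-\frac1{100L^2}$. NO instances have $\lambda_{\max}(M)\le\frac12-\frac1{50L^2}$.*

*Proof.* Put $\delta=2d^{-1/3}$, which is $o(L^{-2})$.

*YES instances.* Restrict $M$ to the core vertices. Every row sum is at least $1/2-\delta$, except at the exits of the at most $\sqrt m$ tunnels with $b_u=0$. The uniform vector on the core therefore has Rayleigh quotient at least $1/2-\delta-m^{-1/2}$.

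*NO instances.* Let $\psi$ be a nonnegative unit top eigenvector. Let $f_{u,j}$ be the norm of its restriction to layer $j$ of $\Gamma_u$, and let $\bar f=\frac1m\sum_u f_{u,0}$.

The block of $A$ between two adjacent layers has norm at most $d/2+d^{2/3}$. The edges outside the core form a forest, of norm at most $2\sqrt{2d}$ by Lemma 2.3. Also, $\langle\psi|\Pi_0|\psi\rangle\le m\bar f^{\,2}$ by Cauchy–Schwarz. Hence
$$\langle\psi|M|\psi\rangle\le\frac12\sum_u\sum_{j<\Lambda}f_{u,j}f_{u,j+1}+\frac{m\bar f^{\,2}}4+\frac14\sum_ub_uf_{u,\Lambda}^2+\delta=\frac F2-\frac E4+\delta .$$
Here $F=\sum_{u,j}f_{u,j}^2\le1$ and $E=\sum_uE_u$, where
$$E_u=(f_{u,0}-\bar f)^2+\sum_{j<\Lambda}(f_{u,j}-f_{u,j+1})^2+(1-b_u)f_{u,\Lambda}^2 .$$

By Cauchy–Schwarz, $(f_{u,j}-\bar f)^2\le LE_u$ for all $u$ and $j$, and $\bar f^{\,2}\le LE_u$ whenever $b_u=0$. At least half of the bits are $0$, so $m\bar f^{\,2}\le2LE$. It follows that
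$$F\le2Lm\bar f^{\,2}+2L^2E\le6L^2E .$$
Therefore $\lambda_{\max}(M)\le\frac12-\frac1{24L^2}+\delta$. ∎

**Proposition 3.5.** *Sealed Majority is in $\mathsf{StoqMA}\cap\mathsf{coStoqMA}$, with witnesses of $n+w$ qubits.*

*Proof.* Adjoin a flag qubit in the state $|0\rangle$, and uniform superpositions over a port $c$ and a string $r\in\{0,1\}^{41n}$. Consider three involutions of the computational basis.

- $U_A$ maps $(u,x,c)$ to $(u,\mathrm{nbr}(u,x,c),-c)$ if that neighbor exists. Otherwise it flips the flag.
- $U_0$ XORs $r$ into $u$ and the last $40n$ bits of $x$ if $x$ is an entrance name. Otherwise it flips the flag.
- $U_1$ flips the flag unless $\mathrm{val}(u,x)=1$.

Each is an efficiently computable involution, so it can be implemented reversibly in place with clean ancillas. Taking the expectation over the ancilla state gives the operators $A/(2d)$, $\Pi_0$ and $\Pi_1$, respectively.

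Use three more $|+\rangle$ qubits to select $U_A$, $U_0$, $U_1$ or a bare flag flip, with weights $\frac12,\frac18,\frac18,\frac14$. The expectation of the resulting permutation is $M/2$. Apply this permutation controlled on a further $|+\rangle$ qubit, and measure that qubit in the Hadamard basis. The acceptance probability is
$$\frac12+\frac14\langle\psi|M|\psi\rangle .$$
Lemma 3.4 gives a gap of $1/(400L^2)$. For the complement, exchange the roles of the bit values $0$ and $1$. ∎

### 3.4 The quantum algorithm

**Proposition 3.6.** *Sealed Majority is in $\mathsf{BQP}$.*

*Proof.* We use the quantum walk of [CCD+03]. Choose $u$ uniformly, and let $A_u$ be the adjacency matrix of $\Gamma_u$. Let $P$ be the adjacency matrix of the path on $\{0,\dots,\Lambda\}$. Let $Q$ map $|j\rangle$ to the uniform superposition on $V_j$.

Balance and Lemma 2.3 give $\|\frac2dA_uQ-QP\|\le5d^{-1/3}$. Consequently, for $t\ge0$,
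$$\big\|e^{-2itA_u/d}Q-Qe^{-itP}\big\|\le5t\,d^{-1/3}.$$

The unit eigenvectors $\phi_k$ of $P$ satisfy $|\phi_k(0)|=|\phi_k(\Lambda)|$, and its eigenvalues are $\Omega(L^{-2})$ apart. For $t$ uniform in $[0,L^4]$, expanding in this basis gives
$$\mathbb E_t\,\big|\langle\Lambda|e^{-itP}|0\rangle\big|^2\ge\sum_k|\phi_k(0)|^4-O(L^{-2})\ge\frac1{2L}.$$

Since $L^4d^{-1/3}=o(1/L)$, evolving $Q|0\rangle$ and measuring yields an exit vertex with probability at least $1/(3L)$. Sparse Hamiltonian simulation [BACS07] implements the evolution in polynomial time with inverse-polynomial error. After $O(L)$ repetitions we learn $b_u$ with probability at least $9/10$. This bit is the correct answer except with probability $m^{-1/2}$ over the choice of $u$. ∎

## 4 Lower bound on opening tunnels

We first bound the chance of opening one tunnel, and then bound how many tunnels can be opened with the help of witnesses.

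An algorithm *explores* a rooted tree by starting at the root and asking for children of vertices it has discovered. A query at a leaf reveals that it is a leaf. The algorithm is not told which vertices belong to the skeleton.

**Lemma 4.1 (Exploring self-similar trees, after [Has21, GHV21]).** *An algorithm exploring $X_{n+1}$ with $2^n$ queries discovers a skeleton vertex at depth $\ell$ with probability at most $2^{-n^2}$.*

*Proof.* Let $p_j$ be the best success probability on $X_j$ with $q=2^{j-1}$ queries. Then $p_1=0$.

For $j\ge2$, we can generate $X_j$ from $X_{j-1}$. Mark each non-root skeleton vertex independently with probability $\alpha/(1-(j-2)\alpha)\ge\alpha$. At each topmost marked vertex, truncate the skeleton $\ell$ levels further down, so that its subtree becomes a copy of $T_{j-1}$.

Call an execution *lucky* if it discovers a cut leaf of one of these subtrees within its first $q/2$ queries in that subtree. At most $q$ subtrees are discovered, so this has probability at most $qp_{j-1}$. In any other execution, cut leaves are discovered in at most one of these subtrees, since only one can receive more than $q/2$ queries.

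For $0\le i\le q$, consider the execution on $X_{j-1}$ in which only the $i$-th newly discovered vertex is truncated, provided it is a skeleton vertex. For $i=0$ nothing is truncated. These $q+1$ executions are independent of the marks, and every execution that is not lucky coincides with one of them.

Each of them discovers at most $q$ vertices at depth $\ell$. Such a vertex remains in the skeleton of $X_j$ with probability at most $(1-\alpha)^\ell$. Thus
$$p_j\le qp_{j-1}+2q^2e^{-\alpha\ell}.$$
Induction gives $p_j\le4^{j^2}e^{-\alpha\ell}$, and $\alpha\ell=5n^2$. ∎

**Lemma 4.2 (Opening one tunnel).** *A classical algorithm making $q=2^n$ queries opens a random tunnel with probability at most $2^{-30n}$.*

*Proof.* Reveal the names and matchings only as they are needed. The probability of ever guessing a valid non-entrance name that has not been returned is at most $2^{O(n^4\log n)-w}$. In the absence of such a guess, each new non-entrance name is uniform among the unseen strings, whatever the type of the vertex.

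Now consider a query to an unexplored, nonempty port of a core vertex. Given the past, the port is matched with probability $1/2\pm O(q/N)$. It leads to an already discovered vertex with probability $O(q/N)$. Up to an additional error $O(q^2/N)$, we can therefore couple the execution to an ideal one. In the ideal execution, each such port independently leads either to a new core vertex, with probability $1/2$, or to a fresh tree.

The discovered vertices then form a forest rooted at entrance vertices. Reaching the exit requires a vertex $v\in V_{\ell+1}$ in this forest, followed by a descending path of $\ell$ further core vertices.

The core descendants of such a $v$ up to depth $\ell$ lie in layers $1,\dots,\Lambda-1$. So, until one at depth $\ell$ is discovered, exploration below $v$ is exploration of an independent copy of $X_{n+1}$. By Lemma 4.1 and a union bound over the at most $q$ choices of $v$, the ideal execution succeeds with probability at most $q2^{-n^2}$. The three terms sum to less than $2^{-30n}$. ∎

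**Corollary 4.3 (Opening many tunnels).** *A classical algorithm making $2^n$ queries to $m$ independent random tunnels opens at least $t$ of them with probability at most $2^{-29nt}$.*

*Proof.* This is the standard product argument for decision trees [NRS99]. Fix $t$ tunnels. For each one, consider the best conditional probability of opening it, given its answers so far and what remains of a budget of $2^n$ queries to it. The tunnels are independent, so the product of these $t$ quantities is a supermartingale. It starts at no more than $2^{-30nt}$ and equals $1$ once all $t$ tunnels are open. A union bound over at most $m^t$ choices of tunnels finishes the proof. ∎

Now fix a referee of cost $W$. For given tunnels, the *run* $(y,z,b)$ is its execution on witnesses $y,z$ with bit string $b$. We write $D(y,z,b)$ for its output. We will often use the following observation: **changing $b$ outside the tunnels opened by a run does not change that run.**

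**Lemma 4.4 (Witnesses open few tunnels).** *There are balanced tunnels $\Gamma_1,\dots,\Gamma_m$ with the following property. Let $Z\subseteq\{0,1\}^W$ and $B\subseteq[m]$. Let $(y_1,\beta_1),\dots,(y_k,\beta_k)$ be pairs with $y_t\in\{0,1\}^W$ and $\beta_t\subseteq[m]$, where $k|Z|W\le2^n$. Then the runs $(y_t,z,B\cup\beta_t)$, for $t\le k$ and $z\in Z$, open in total at most*
$$h=W\big(|Z|+|\{y_1,\dots,y_k\}|\big)+|B|+\frac14\sum_{t=1}^k(|\beta_t|+1)\tag{1}$$
*distinct tunnels.*

*Proof.* We may assume $Z\ne\emptyset$ and $k\ge1$, so $h\ge1$. List the distinct witnesses, the elements of $B$, and, for each pair, an index for $y_t$ followed by the elements of $\beta_t$. With two tag bits per item, a witness takes $W+2$ bits. Every other item takes $n+2\le5n/4$ bits. The description therefore has at most $5nh$ bits.

Each description specifies an algorithm that performs all the runs with at most $2^n$ queries, supplying the exit bits itself. By Corollary 4.3, it opens more than $h$ random tunnels with probability at most $2^{-29nh}$. Summing $2^{5nh+1}2^{-29nh}$ over $h\in\{1,\frac54,\frac32,\dots\}$ gives $o(1)$. The tunnels are also balanced with probability $1-o(1)$. ∎

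## 5 Lower bound against competing provers

This section proves the following query lower bound.

**Theorem 5.0 (Hardness for referees).** *There is a constant $c>0$ such that, for all sufficiently large $n$, no referee of cost $W\le2^{c\sqrt n}$ solves Sealed Majority.*

Suppose that such a referee exists. By padding, assume $W\ge n$. Fix the tunnels given by Lemma 4.4; from now on only $b$ varies. Set
$$g_0=2W+1,\qquad s=\big(g_0(W+n+5)\big)^{\lfloor\log g_0\rfloor+1},\qquad J=W+(n+1)s+1,\qquad R=8(W+1),$$
$$H=W(J+1)+(JR+1)s,\qquad\kappa=4HJg_0,\qquad\eta=\frac1{2JR\kappa}.$$
Since $1/\eta=2^{O(\log^2W)}$, we can choose $c$ so that $\eta^{-2}\le\sqrt m$. In particular, Lemma 4.4 applies whenever $|Z|\le J$ and $k\le4H+1$.

The adversary maintains disjoint sets $P_0,P_1\subseteq[m]$, initially empty, of tunnels whose bits are fixed to $0$ and $1$. The other tunnels are *free*. A string $b$ is *consistent* if $P_1\subseteq b$ and $b\cap P_0=\emptyset$.

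There will be at most $J$ rounds. Round $j$ chooses a witness $z_j$ and moves a set $\tau_j$ of at most $Rs$ free tunnels into $P_1$. We write $P_1^j=\tau_1\cup\dots\cup\tau_j$.

A *candidate* is a pair $(y,\rho)$ with $y\in\{0,1\}^W$, $\rho\subseteq[m]$ and $|\rho|\le s$. There are at most $2^{J-1}$ candidates. A candidate is *alive* if $\rho\cap P_0=\emptyset$ and
$$D(y,z_i,P_1^i\cup\rho)=1\quad\text{for every }z_i\text{ chosen so far.}$$
A candidate that has died never becomes alive again.

### 5.1 Controlling the opened tunnels

Suppose that $z_1,\dots,z_j$ and $P_1=P_1^j$ have been chosen. The next two lemmas are consequences of (1).

**Lemma 5.1 (Few free tunnels are opened).** *By moving at most $H(g_0+1)$ free tunnels into $P_0$, we can ensure the following. For every $y$ and every consistent $b$, the runs $(y,z_i,b)$ with $i\le j$ open at most $g_0$ free tunnels in total.*

*Proof.* While some pair $(y,b)$ violates the condition, perform its runs in order and let $C$ be the first $g_0+1$ free tunnels opened. Put $\beta=b\cap C$. The runs $(y,z_i,P_1\cup\beta)$ also open all of $C$. Record $(y,\beta)$ and move $C$ into $P_0$.

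The sets $C$ from different steps are disjoint. After $k$ steps, (1) gives
$$k(g_0+1)\le W(j+k)+|P_1|+\frac{k(g_0+2)}4 .$$
Since $g_0+1-W-(g_0+2)/4\ge1$, we obtain $k\le Wj+|P_1|\le H$. ∎

**Lemma 5.2 (Watch lists).** *For every candidate $(y,\rho)$ and integer $1\le g\le g_0$, there is a set $K$ of at most $4H$ tunnels with the following property. For every $\beta\subseteq[m]$ with $|\beta|\le g$, the runs $(y,z_i,P_1^j\cup\rho\cup\beta)$ with $i\le j$ open at most $g/2$ tunnels outside $K$ in total.*

*Proof.* Start with $K=\emptyset$. While some $\beta$ violates the condition, add to $K$ exactly $\lfloor g/2\rfloor+1$ new tunnels opened by its runs.

Every step uses the same $y$. After $k$ steps, (1) with $B=P_1^j\cup\rho$ gives
$$\frac{k(g+1)}2\le H+\frac{k(g+1)}4 .$$
Hence $|K|\le k(g+1)\le4H$. ∎

Define the *watch list* $K_j(y,\rho)$ as the union of $K_{j-1}(y,\rho)$ and the $g_0$ sets provided by Lemma 5.2, starting from $K_0(y,\rho)=\emptyset$. Its size is at most $\kappa$. Watch lists are kept for all candidates, alive or dead.

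Round $j$ *hits* a candidate $(y,\rho)$ if $\tau_j\cap K_{j-1}(y,\rho)\neq\emptyset$. Let $\mathrm{hits}(y,\rho)$ count the rounds that have hit it so far, and define
$$\Phi=\sum_{(y,\rho)}2^{-W}(2m)^{-|\rho|}\,2^{\mathrm{hits}(y,\rho)} .$$
Initially, $\Phi\le(1+\frac1{2m})^m\le2$.

### 5.2 Eliminating the candidates

**Lemma 5.3 (Halving).** *Consider round $j\le J$. Suppose that some candidate is alive, and that every free tunnel belongs to $\rho$ for less than an $\eta$ fraction of the alive candidates $(y,\rho)$. Then $z_j$ and $\tau_j$ can be chosen so that at least half of the alive candidates die and $\Phi$ grows by a factor of at most $1+1/J$.*

*Proof.* Draw alive candidates $e_r=(y_r,\rho_r)$, for $r\in[R]$, independently and uniformly. Let $U=\bigcup_r\rho_r\setminus P_1$. All tunnels in $U$ are free, and each free tunnel lies in $U$ with probability at most $R\eta$.

Call the sample *light* if the candidates whose watch lists meet $U$ contribute at most $\Phi/J$ to $\Phi$. Their expected contribution is at most $R\eta\kappa\Phi=\Phi/(2J)$. So the sample is light with probability at least $1/2$.

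Since $|P_1\cup U|\le JRs\le\sqrt m$, the string $P_1\cup U$ is a NO instance. Some witness therefore forces rejection against every $y$. By the pigeonhole principle, there are a witness $z$ and an event $\mathcal E$ of probability at least $2^{-W-1}$ on which the sample is light and
$$D(y,z,P_1\cup U)=0\quad\text{for all }y.\tag{2}$$

Choose a set $I\subseteq[R]$ and values $e_I$ for those samples that maximize $\exp(-|I|/10)\Pr[\mathcal E\mid e_I]$. Comparison with $I=\emptyset$ gives $|I|\le7(W+1)<R$. By maximality, any event $\mathcal A$ that depends on $a$ samples outside $I$ satisfies
$$\Pr[\mathcal A\mid\mathcal E,e_I]\le\exp(a/10)\Pr[\mathcal A].\tag{3}$$

Set $z_j=z$ and $\tau_j=\bigcup_{r\in I}\rho_r\setminus P_1$. The values $e_I$ extend to a light sample, whose set $U$ contains $\tau_j$. This proves the bound on $\Phi$.

Fix $r\notin I$ and consider the run $(y_r,z,P_1\cup\tau_j\cup\rho_r)$. Let $x$ be the probability that it accepts when $e_r$ is a uniform alive candidate. Thus $x$ is the fraction of candidates that survive.

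Given $\mathcal E$ and $e_I$, either this run rejects or it opens a free tunnel of $\rho_{r'}$ for some $r'\notin I\cup\{r\}$. Indeed, if it opens no such tunnel, it coincides with the run in (2). For each $r'$, the unconditioned probability of opening such a tunnel is at most $W\eta$. By (3),
$$1\le\exp(1/10)\,(1-x)+\exp(1/5)\,RW\eta .$$
Since $RW\eta\le1/10$, we conclude that $x\le1/2$. ∎

The adversary repeats the following round, stopping as soon as no candidate is alive. Step 3 is always completed once step 2 has been performed.

1. While some free tunnel belongs to $\rho$ for at least an $\eta$ fraction of the alive candidates, move it into $P_0$.
2. Choose $z_j$ and $\tau_j$ by Lemma 5.3, and add $\tau_j$ to $P_1$.
3. Apply Lemma 5.1 and update the watch lists.

There are at most $2^{J-1}$ candidates. Hence the process stops after some number $j^*\le J$ of completed rounds, and step 1 moves at most $J/\eta$ tunnels in total. At the end,
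$$|P_0|\le J/\eta+JH(g_0+1)\le\eta^{-2}\le\sqrt m .$$
Also, $\Phi\le2(1+1/J)^J<8$. Every candidate therefore satisfies
$$\mathrm{hits}(y,\rho)\le W+(n+1)|\rho|+3.\tag{4}$$

### 5.3 A candidate must survive

Let $b=[m]\setminus P_0$. This is a YES instance, and it was consistent throughout the process. Let $y$ be a winning witness for it, so that $D(y,z,b)=1$ for all $z$.

For $1\le j\le j^*$, let $O_j$ be the set of tunnels in $b\setminus P_1^j$ opened by the runs $(y,z_i,b)$ with $i\le j$. These tunnels were free at the end of round $j$. Lemma 5.1 thus gives $|O_j|\le g_0$.

Adding these bounds over all rounds would only give $Jg_0$, which exceeds $s$. The watch lists give a better bound.

**Lemma 5.4 (Few guesses suffice).** *There is a set $\rho\subseteq b$ with $|\rho|\le s$ that contains every $O_j$.*

*Proof.* Suppose that $\rho\subseteq b$ has size at most $s$ and that $|O_j\setminus\rho|\le g$ for all $j$, where $1\le g\le g_0$. This holds initially with $\rho=\emptyset$ and $g=g_0$. Define
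$$\rho'=\rho\cup\bigcup_{j\le j^*}\big(O_j\cap K_j(y,\rho)\big).$$

*The bound $g$ halves.* For $i\le j$, the run $(y,z_i,b)$ coincides with the run on $P_1^j\cup\rho\cup(O_j\setminus\rho)$. This is because the latter set lies in $b$ and contains every tunnel of $b$ that the run opens. Lemma 5.2 with $\beta=O_j\setminus\rho$ shows that at most $g/2$ elements of $O_j$ lie outside $K_j(y,\rho)$. Thus $|O_j\setminus\rho'|\le\lfloor g/2\rfloor$ for all $j$.

*The set $\rho$ grows slowly.* Take $v\in O_j\cap K_j(y,\rho)$. If $v$ is never put into $P_1$, then $v\in O_{j^*}$. Otherwise, $v\in\tau_i$ for some $i>j$. In that case $v\in O_{i-1}\cap K_{i-1}(y,\rho)$, so round $i$ hits $(y,\rho)$.

Each set $O_{i-1}$, and also $O_{j^*}$, has at most $g_0$ elements. Hence
$$|\rho'\setminus\rho|\le g_0\big(1+\mathrm{hits}(y,\rho)\big).$$
By (4),
$$|\rho'|+1\le(|\rho|+1)\,g_0(W+n+5).$$

After $\lfloor\log g_0\rfloor+1$ iterations we reach $g=0$. By the definition of $s$, the size stays at most $s$ throughout. ∎

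*Proof of Theorem 5.0.* Let $\rho$ be given by Lemma 5.4. It is disjoint from $P_0$. For every $i\le j^*$, the set $P_1^i\cup\rho$ lies in $b$ and contains every tunnel of $b$ opened by the run $(y,z_i,b)$. Therefore
$$D(y,z_i,P_1^i\cup\rho)=D(y,z_i,b)=1 .$$
So $(y,\rho)$ is alive at the end of the process, a contradiction. ∎

It remains to pass from the query bound to an oracle by diagonalization.

**Theorem 1.1 (restated).** *There is a classical oracle $\mathcal O$ such that $\mathsf{BQP}^{\mathcal O}\cap\mathsf{StoqMA}^{\mathcal O}\cap\mathsf{coStoqMA}^{\mathcal O}\not\subseteq\mathsf{S_2P}^{\mathcal O}$.*

*Proof.* The oracle holds one Sealed Majority instance for each sufficiently large $n$, accessed by queries of length at least $n$. Let $\mathcal L$ consist of the strings $1^n$ whose instance is a YES instance. Whatever instances we choose, Propositions 3.5 and 3.6 put $\mathcal L$ in the three classes on the left.

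Enumerate the polynomial-time referees $\mathcal V_i$, each with a polynomial $p_i$ that bounds its running time and witness length. At stage $i$, choose $n$ larger than every parameter whose instance has been fixed, and large enough that Theorem 5.0 applies with $W=p_i(n)$. Fix arbitrarily all still unspecified instances whose parameter is different from $n$ and at most $\max(n,p_i(n))$.

On input $1^n$, the machine $\mathcal V_i$ is now a referee of cost $p_i(n)$ for the one remaining instance that it can query. By Theorem 5.0, we can choose that instance so that $\mathcal V_i$ violates Definition 2.2 on $1^n$. Later stages change nothing that these computations can see. Hence $\mathcal L\notin\mathsf{S_2P}^{\mathcal O}$. ∎

## References

- **[AK02]** V. Arvind, J. Köbler. New lowness results for ZPP^NP and other complexity classes. *J. Comput. Syst. Sci.*, 2002.
- **[BACS07]** D. Berry, G. Ahokas, R. Cleve, B. Sanders. Efficient quantum algorithms for simulating sparse Hamiltonians. *Commun. Math. Phys.*, 2007.
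- **[BBT06]** S. Bravyi, A. Bessen, B. Terhal. Merlin-Arthur games and stoquastic complexity. arXiv:quant-ph/0611021.
- **[Cai07]** J.-Y. Cai. S₂ᵖ ⊆ ZPP^NP. *J. Comput. Syst. Sci.*, 2007.
- **[Can96]** R. Canetti. More on BPP and the polynomial-time hierarchy. *Inf. Process. Lett.*, 1996.
- **[CCD+03]** A. Childs, R. Cleve, E. Deotto, E. Farhi, S. Gutmann, D. Spielman. Exponential algorithmic speedup by a quantum walk. STOC 2003.
- **[CDGS18]** S. Coretti, Y. Dodis, S. Guo, J. Steinberger. Random oracles and non-uniformity. EUROCRYPT 2018.
- **[GHV21]** A. Gilyén, M. Hastings, U. Vazirani. (Sub)Exponential advantage of adiabatic quantum computation with no sign problem. STOC 2021.
- **[Has21]** M. Hastings. The power of adiabatic quantum computation with no sign problem. *Quantum*, 2021.
- **[HLS26]** Y. Hamoudi, Y. Le Borgne, S. Teganahally Sridhara. Quantum advantage with sign-free proofs: an oracle separation between StoqMA and MA. arXiv:2611.08180.
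- **[HV25]** E. Hirsch, I. Volkovich. Upper and lower bounds for the linear ordering principle. arXiv:2503.19188.
- **[NRS99]** N. Nisan, S. Rudich, M. Saks. Products and help bits in decision trees. *SIAM J. Comput.*, 1999.
- **[RS98]** A. Russell, R. Sundaram. Symmetric alternation captures BPP. *Comput. Complexity*, 1998.
- **[RT22]** R. Raz, A. Tal. Oracle separation of BQP and PH. *J. ACM*, 2022.
- **[Unr07]** D. Unruh. Random oracles and auxiliary input. CRYPTO 2007.
- **[Wat00]** J. Watrous. Succinct quantum proofs for properties of finite groups. FOCS 2000.
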